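\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{S}^1}

\begin{document}

\title[Symplectic circle quotients and unique factorization]{A one-page proof of the impossibility theorem for symplectic circle quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbig and Seaton proved that the symplectic quotient of a unitary circle representation without nonzero fixed vectors, if it has dimension greater than two, is not graded regularly symplectomorphic to a finite unitary quotient. We give a self-contained proof that uses only division with remainder and unique factorization of polynomials. Applied to Taylor series, the same argument shows that the quotient is not even diffeomorphic to an orbifold near the origin.
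\end{abstract}

\maketitle

\section{Introduction}

Let the circle $\T$ act unitarily on $V=\C^n$. In suitable coordinates the action and its moment map are
\[
\lambda\cdot z=(\lambda^{a_1}z_1,\dots,\lambda^{a_n}z_n),
\qquad
J=\tfrac12\sum_{j=1}^n a_jz_j\bar z_j ,
\]
with \emph{weights} $a_j\in\Z$. Put $Z=J^{-1}(0)$. The \emph{symplectic quotient} is $M_0=Z/\T$. Its algebra $\R[M_0]$ of regular functions consists of the restrictions to $Z$ of the invariant real polynomials on $V$. Its smooth functions are the restrictions to $Z$ of the invariant smooth functions on $V$. For a finite group $\Gamma\subset\mathrm{GL}_m(\R)$, the regular and smooth functions on $\R^m/\Gamma$ are the $\Gamma$-invariant polynomials and smooth functions on $\R^m$.

A \emph{diffeomorphism} between such spaces is a homeomorphism that identifies the algebras of smooth functions. It is \emph{regular} if it also identifies the algebras of regular functions. A \emph{$\Z$-graded regular symplectomorphism} is a regular diffeomorphism that preserves degrees and Poisson brackets; see \cite{FHS} and \cite[\S2]{HSS1}.

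\begin{theorem}[Herbig--Seaton \cite{HS}]\label{thm:HS}
If $V^{\T}=\{0\}$ and $\dim M_0>2$, then there is no $\Z$-graded regular symplectomorphism from $M_0$ to $\C^\ell/\Gamma$ for any finite subgroup $\Gamma\subset\mathrm{U}_\ell$.
\end{theorem}

\subsection*{Previous work}
The proof in \cite{HS} uses Laurent coefficients of Hilbert series, an induction over orbit type strata that reduces to $n=3$, and a case-by-case elimination of the finite subgroups of $\mathrm{U}_2$.

The simplest earlier proof I know is due to Herbig, Schwarz and Seaton \cite[Theorem 1.5]{HSS1}, and it excludes all regular diffeomorphisms. They identify the smooth locus of the complexified quotient by means of Luna's slice theorem and the converse of Chevalley's theorem. They then compare $\pi_1$ and $\pi_2$ of the smooth loci, using codimension estimates, piecewise linear general position, two homotopy exact sequences and the Lefschetz hyperplane theorem. A later paper \cite[Corollary 8.5]{HSS2} extends this topological method to groups whose identity component is a torus.

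Less was known about diffeomorphisms that are not regular. If there are at least two weights of each sign, then $M_0$ is not even homeomorphic to a finite unitary quotient \cite{HIP,FHS}. Watts \cite[\S1]{W} suggested that the word ``regular'' can be dropped from the theorem of \cite{HSS1}. His results leave open the case in which one weight differs in sign from all the others.

\subsection*{What is new}
We work under the hypothesis
\begin{equation}\tag{$*$}
\text{at least three weights are nonzero, and both signs occur.}
\end{equation}

\begin{theorem}\label{thm:alg}
Assume $(*)$. Then the ring $A=\R[M_0]\otimes_\R\C$ is not isomorphic to the ring of invariants $S^\Gamma$ of a finite group $\Gamma$ acting on a unique factorization domain $S$.
\end{theorem}

\begin{proof}[Theorem \ref{thm:alg} implies Theorem \ref{thm:HS}]
As $V^{\T}=\{0\}$, all weights are nonzero. If they have the same sign, $M_0$ is a point. Otherwise $Z\smallsetminus\{0\}$ is a real hypersurface on which $\T$ acts with finite stabilizers, so $\dim M_0=2n-2$. Thus $\dim M_0>2$ gives $(*)$. Any regular diffeomorphism $M_0\to\C^\ell/\Gamma$ would give $A\cong S^\Gamma$, where $S$ is a polynomial ring over $\C$ in $2\ell$ variables.
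\end{proof}

The main contribution of this note is the proof of Theorem \ref{thm:alg} in Section \ref{sec:proof}. It treats all weights and all groups at once. It uses no topology, no stratification and no result from the papers cited. It also recovers \cite[Theorem 1.5]{HSS1}, since neither the grading nor the bracket plays a role.

Section \ref{sec:smooth}, which is not needed for Theorem \ref{thm:HS}, applies the same argument to smooth functions and confirms Watts's suggestion. To my knowledge the following theorem is new when one weight differs in sign from all the others.

\begin{theorem}\label{thm:smooth}
Assume $(*)$. Then no open neighbourhood of the origin in $M_0$ is diffeomorphic to an open subset of $\R^m/\Gamma$ for a finite group $\Gamma\subset\mathrm{GL}_m(\R)$.
\end{theorem}

\subsection*{Sources of the ideas}
Step 1 below is a known fact (see \cite{HIP}), which we prove for completeness. Step 3 adapts the classical norm argument by which finite quotients of factorial varieties are shown to be $\mathbb{Q}$-factorial. The divisibility property that it produces is called \emph{almost Schreier} in \cite{DK}. The $\mathbb{Q}$-factoriality of complex symplectic quotients was studied by Bellamy and Schedler \cite{BS} and by Fu and Liu \cite{FL}. Their largeness hypotheses fail for $V$ when one weight differs in sign from all the others. Here three explicit monomials and two substitutions take the place of a class group computation.

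\section{Proof of Theorem \ref{thm:alg}}\label{sec:proof}

Number the coordinates so that $a_1,a_2,a_3\neq0$. Put $(x_j,y_j)=(z_j,\bar z_j)$ if $a_j\ge0$, and $(x_j,y_j)=(\bar z_j,z_j)$ if $a_j<0$. The complex-valued polynomials on the real vector space $V$ form the polynomial ring $\C[x,y]$ in these $2n$ variables. The variable $x_j$ has weight $|a_j|$, the variable $y_j$ has weight $-|a_j|$, and $J=\frac12\sum a_jx_jy_j$. The invariant polynomials are the linear combinations of monomials of weight zero, and $A$ is the ring of their restrictions to $Z$.

\medskip
\noindent\textbf{Step 1. A polynomial $f\in\C[x,y]$ that vanishes on $Z$ is a multiple of $J$.}
Let $\xi=\operatorname{Re}z_1$, and let $\eta$ denote the other $2n-1$ real coordinates. Then $2J/a_1=\xi^2-h(\eta)$ for a real polynomial $h$. Since some weight has the sign opposite to $a_1$, the open set $\{h>0\}$ is not empty. Division with remainder gives
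\[
f=gJ+\alpha(\eta)\,\xi+\beta(\eta).
\]
Where $h(\eta)>0$, the remainder vanishes at both values $\xi=\pm\sqrt{h(\eta)}$, so $\alpha(\eta)=\beta(\eta)=0$. Hence the polynomials $\alpha$ and $\beta$ are zero.

\medskip
\noindent\textbf{Step 2. Two substitutions and three monomials.}
Consider the substitutions
\begin{align*}
\sigma&\colon\quad x_1\mapsto1,\quad y_2\mapsto s,\quad y_3\mapsto t,\quad\text{all other variables}\mapsto0,\\
\tau&\colon\quad y_2\mapsto1,\quad x_1\mapsto s,\quad x_3\mapsto t,\quad\text{all other variables}\mapsto0.
\end{align*}
Both send every product $x_jy_j$, and therefore $J$, to zero. By Step 1 they define ring homomorphisms $\sigma,\tau\colon A\to\C[s,t]$. No positive power of $x_1$ or of $y_2$ has weight zero, so for every $f\in A$,
\begin{equation}\label{eq:const}
\sigma(f)\text{ and }\tau(f)\text{ both have constant term }f(0).
\end{equation}

Choose positive integers $i,j,k$ with $i|a_1|=j|a_2|=k|a_3|$. Then
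\[
u=x_1^iy_2^j,\qquad v=x_1^iy_3^k,\qquad w=x_3^ky_2^j
\]
have weight zero, and $vw=u\cdot(x_3y_3)^k$. Regarding them as elements of $A$, we have
\begin{equation}\label{eq:uvw}
u\mid vw,\qquad \sigma(u)=s^j,\quad\sigma(v)=t^k,\qquad\tau(u)=s^i,\quad\tau(w)=t^k .
\end{equation}
In particular $u$, $v$ and $w$ are nonzero.

\medskip
\noindent\textbf{Step 3. Taking norms.}
Suppose that $A=S^\Gamma$, where $S$ is a unique factorization domain and $\Gamma$ has finite order $e$. The norm
\[
N\colon S\to A,\qquad N(p)=\prod_{\gamma\in\Gamma}\gamma(p),
\]
is multiplicative, and $N(f)=f^e$ for $f\in A$.

Since $u\mid vw$, unique factorization gives $u=pq$ with $p\mid v$ and $q\mid w$ in $S$. Then $P=N(p)$ divides both $u^e$ and $v^e$ in $A$. By \eqref{eq:uvw}, $\sigma(P)$ divides both a power of $s$ and a power of $t$, so it is a unit. By \eqref{eq:const}, $P(0)\ne0$.

Likewise $Q=N(q)$ divides both $u^e$ and $w^e$ in $A$, so $\tau(Q)$ is a unit and $Q(0)\neq0$. But $PQ=u^e$ vanishes at $0$. This is a contradiction. \qed

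\medskip
This completes the proofs of Theorems \ref{thm:alg} and \ref{thm:HS}.

\section{The smooth version}\label{sec:smooth}

We use three more textbook facts.
\begin{itemize}
\item The ring $\C[[\xi_1,\dots,\xi_m]]$ is a unique factorization domain.
\item Every element of it is the Taylor series at $0$ of a complex-valued smooth function on $\R^m$ (Borel's lemma).
\item If a smooth function $f$ has zero Taylor series at $0$, then $f/|\xi|^{2r}$, extended by zero at $0$, is smooth for every integer $r\geq 1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $E$ be the ring of germs at the origin of complex-valued smooth functions on $M_0$. We first define $\sigma$ and $\tau$ on $E$.

Represent a germ by an invariant smooth function $f$ on $V$. Write its Taylor series at $0$ as $\sum_r f_r$, where $f_r\in\C[x,y]$ is invariant and homogeneous of degree $r$. Suppose that $f$ vanishes on $Z$ near $0$. Since $Z$ is a cone, for each $z\in Z$ we have $f(\varepsilon z)=0$ for all small real $\varepsilon$, and so $f_r(z)=0$ for all $r$. Hence the classes of the $f_r$ in $A$ depend only on the germ. Put
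\[
\sigma(f)=\sum_r\sigma(f_r),\qquad \tau(f)=\sum_r\tau(f_r).
\]
In a monomial of weight zero, the exponent of $x_1$ is determined by the other exponents, and so is the exponent of $y_2$. Therefore each monomial in $s,t$ occurs in at most one term of each sum, and the sums converge formally. We obtain ring homomorphisms $\sigma,\tau\colon E\to\C[[s,t]]$ for which \eqref{eq:const} and \eqref{eq:uvw} hold in $E$.

Now suppose that a diffeomorphism as in the theorem exists. After translating and replacing $\Gamma$ by a stabilizer, we may assume that it maps the origin to the origin. We may also assume that $\Gamma$ is orthogonal. Then $E$ is identified with the ring of germs at $0\in\R^m$ of $\Gamma$-invariant complex-valued smooth functions, and the identification preserves values at the origin.

Let $S=\C[[\xi_1,\dots,\xi_m]]$. Taylor expansion on $\R^m$ gives a homomorphism $T\colon E\to S^\Gamma$, which is surjective by Borel's lemma and averaging over $\Gamma$. Let $\rho=|\xi|^2\in E$. If $Tf=0$, then $f$ is divisible in $E$ by every power of $\rho$, so $\sigma(f)$ is divisible by every power of $\sigma(\rho)$. By \eqref{eq:const}, the series $\sigma(\rho)$ has constant term zero. Hence $\sigma(f)=0$, and likewise $\tau(f)=0$.

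Thus $\sigma$, $\tau$ and evaluation at $0$ all factor through $S^\Gamma$. There \eqref{eq:const} and \eqref{eq:uvw} hold with $Tu,Tv,Tw$ in place of $u,v,w$. In $\C[[s,t]]$ it is still true that a common divisor of a power of $s$ and a power of $t$ is a unit. So Step 3 applies word for word to $S^\Gamma$ and gives a contradiction.
\end{proof}

Farsi, Herbig and Seaton \cite[Theorem 7]{FHS} showed that for $n=2$ and weights of opposite signs, $M_0$ is $\Z$-graded regularly symplectomorphic to the quotient of $\C$ by a finite cyclic group. Together with Theorem \ref{thm:smooth} and the trivial case of a point, this gives the following.

\begin{corollary}
If $V^{\T}=\{0\}$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\dim M_0\le2$;
\item[(b)] $M_0$ is $\Z$-graded regularly symplectomorphic to a finite unitary quotient;
\item[(c)] some open neighbourhood of the origin in $M_0$ is diffeomorphic to an open subset of $\R^m/\Gamma$ for a finite linear group $\Gamma$.
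\end{enumerate}
\end{corollary}

In (c) one cannot replace ``diffeomorphic'' by ``homeomorphic''. For the weights $(-1,1,1)$, the map $(z_1z_2,z_1z_3)$ is a homeomorphism from $M_0$ onto $\C^2$.

\end{document}
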